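\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\SL}{\mathrm{SL}(2,\R)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem*{subcon}{Subshift Conjecture}

\begin{document}

\title[A Short Disproof of the Subshift Conjecture]{A Short Disproof of Simon's Subshift Conjecture for Schr\"odinger and CMV Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simon conjectured that an aperiodic minimal subshift over a finite alphabet always produces an essential spectrum of Lebesgue measure zero. Avila, Damanik, and Zhang found counterexamples over every alphabet with at least two letters, for discrete Schr\"odinger operators and for CMV matrices. We give a short proof of their theorem that uses only $2 \times 2$ matrices, compactness of the circle, and Weyl's criterion. It shows in addition that the spectrum can contain an interval. The same trial functions lead to a short proof of their sufficient condition for a subshift to have singular density of states measure.
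\end{abstract}

\maketitle

\section{Introduction}\label{sec.1}

This paper is about how large the spectrum of an operator generated by a minimal aperiodic subshift can be. Under Boshernitzan's condition it is a Lebesgue null set, both for Schr\"odinger operators \cite{DL1} and for the CMV matrices that arise from orthogonal polynomials on the unit circle (OPUC) \cite{DL2}. Simon \cite{S2} conjectured, in the OPUC setting, that no extra condition is needed. The main theorem of Avila, Damanik, and Zhang \cite[Theorems~1 and~2]{ADZ} says that this fails in both settings, over every finite alphabet with at least two letters. Zhiyuan Zhang \cite{Z} later modified their construction to obtain counterexamples of low complexity.

The proof in \cite{ADZ} approximates the subshift by finite families of periodic potentials. Floquet theory is used to show that, at each stage, the new periodic spectra cover the old ones up to a set of small measure. These losses are summed. The remaining energies are then placed in the limit spectrum by means of Johnson's theorem \cite{J} and the continuous diagonalization of uniformly hyperbolic cocycles.

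We will need none of these steps. We attach to a finite set of words a single number $\kappa$, which measures how much an arbitrary vector can be shortened by choosing a word from the set and applying its transfer matrix. This number is continuous in the energy and submultiplicative under concatenation, and it bounds the distance from the energy to the spectrum. It is therefore enough to verify $\kappa < 1$ once, at one energy. No energies are discarded afterwards, so the spectrum contains a whole interval. We are not aware of an earlier aperiodic minimal subshift with this property.

Several ingredients have earlier sources. From \cite{ADZ} we keep the use of an irrational elliptic transfer matrix to adjust directions, and the device of enforcing minimality by a common prefix that lists the words of the previous stage. Combining a prescribed block with many free ones is a standard way of building large minimal subshifts; see \cite{HK} and, for the related theory of interpolation sets, \cite{KLMPR}. The fact that products of a rotation and a hyperbolic matrix can shorten every vector is known in control theory from the example of Stanford and Urbano \cite{SU}, and Lemma~\ref{l.seed} below is a version of it; compare \cite{DJM}. Compensating for prescribed orbit segments by long controlled ones is also a theme in the construction of nonhyperbolic measures \cite{BDB}. Our contribution is to use these ideas to produce approximate eigenfunctions for an interval of energies at once.

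The paper \cite{ADZ} also has a positive result for subshifts: polynomial transitivity and complexity conditions force the density of states measure to be singular. We reprove it under the same hypotheses. Here we follow the scheme of \cite{ADZ}, but replace its longest step, the study of how stable and unstable directions move with the energy, by a count of eigenvalues of finite matrices. We do not revisit the examples or the quasi-periodic results of that paper.

Section~\ref{sec.2} fixes notation and records a truncation estimate. Section~\ref{sec.3} contains the counterexamples. Section~\ref{sec.4}, which is independent of Section~\ref{sec.3}, treats the density of states measure.

\section{Preliminaries}\label{sec.2}

Let $\CA$ be a finite set. Words over $\CA$ are finite and non-empty. For sets of words $W, W'$ we write $WW' = \{ ww' : w \in W, \, w' \in W' \}$, and powers $W^m$ are defined accordingly. A subshift is a non-empty closed subset of $\CA^\Z$ or $\CA^{\Z_+}$, where $\Z_+ = \{0,1,\ldots\}$, that is invariant under the shift $(T\omega)_j = \omega_{j+1}$. It is minimal if all its orbits are dense. A minimal subshift is aperiodic if it contains no periodic sequence.

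For $\CA \subset \R$ and $\omega \in \CA^\Z$, let $H_\omega$ be the operator on $\ell^2(\Z)$ given by
$$
[H_\omega \psi](j) = \psi(j+1) + \psi(j-1) + \omega_j \psi(j).
$$
The transfer matrices of a letter $c$ and of a word $c_1 \cdots c_k$ at energy $E \in \R$ are
$$
A_E(c) = \begin{pmatrix} E - c & -1 \\ 1 & 0 \end{pmatrix}, \qquad A_E(c_1 \cdots c_k) = A_E(c_k) \cdots A_E(c_1).
$$
A sequence $u$ solves the difference equation $H_\omega u = Eu$ precisely when the vectors $U(j) = (u(j), u(j-1))^\top$ satisfy $U(j+1) = A_E(\omega_j) U(j)$ for all $j$. We use the Euclidean norm. If $B \in \SL$, then both $B$ and $B^{-1}$ have the singular values $\|B\|$ and $\|B\|^{-1}$.

The following standard estimate is the easy half of Weyl's criterion.

\begin{prop}\label{p.weyl}
Let $u \not\equiv 0$ solve $H_\omega u = Eu$, and let $l < m < r$. Then
$$
\dist(E, \sigma(H_\omega)) \le \frac{\|U(l)\| + \|U(r)\|}{\|U(m)\|}.
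$$
The same bound holds with $H_\omega$ replaced by its restriction to $\{l, \ldots, r-1\}$.
\end{prop}

\begin{proof}
Let $\psi$ equal $u$ on $\{l, \ldots, r-1\}$ and vanish elsewhere. Then $\|\psi\| \ge \|U(m)\|$. The vector $(H_\omega - E)\psi$ has the entries $u(l), -u(l-1), -u(r), u(r-1)$ at the sites $l-1, l, r-1, r$, and is zero elsewhere. Both claims now follow from the inequality $\dist(E,\sigma(H)) \|\psi\| \le \|(H-E)\psi\|$ for self-adjoint $H$.
\end{proof}

\section{Counterexamples to the Subshift Conjecture}\label{sec.3}

\subsection{The Two Forms of the Conjecture}

If $\CA \subset \R$ and $\Omega \subset \CA^\Z$ is minimal, strong convergence shows that $\Sigma = \sigma(H_\omega)$ does not depend on $\omega \in \Omega$.

If instead $\CA$ lies in the open unit disk $\D$, each $\alpha \in \CA^{\Z_+}$ is the sequence of Verblunsky coefficients of a unique probability measure $\mu_\alpha$ on $\partial \D$. Its essential support is the set of non-isolated points of its support. For minimal $\Omega \subset \CA^{\Z_+}$ this set is the same for all $\alpha \in \Omega$ \cite[Theorem~12.8.1]{S2}, and we again call it $\Sigma$.

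The following statement combines \cite[Conjecture~12.8.2]{S2} with the Schr\"odinger version formulated in \cite{ADZ}.

\begin{subcon}
In either setting, $\Leb(\Sigma) = 0$ whenever $\Omega$ is minimal and aperiodic.
\end{subcon}

\subsection{The Schr\"odinger Case}

\begin{theorem}\label{t.1}
Let $\CA \subset \R$ be finite with at least two elements. Then there is an aperiodic minimal subshift $\Omega \subset \CA^\Z$ for which $\Sigma$ contains a non-degenerate interval. In particular, $\Leb(\Sigma) > 0$.
\end{theorem}

\begin{proof}
For a finite non-empty set $W$ of words, put
$$
\kappa_E(W) = \max_{\pm} \; \max_{v \in \R^2, \, \|v\| = 1} \; \min_{w \in W} \|A_E(w)^{\pm 1} v\|.
$$
This is a continuous function of $E$, and it does not increase when $W$ is enlarged. Moreover,
\begin{equation}\label{e.submult}
\kappa_E(\{w\}) = \|A_E(w)\|, \qquad \kappa_E(WW') \le \kappa_E(W) \, \kappa_E(W').
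\end{equation}
Indeed, to shorten $A_E(ww')v = A_E(w') A_E(w) v$, choose the best $w$ for $v$ and then the best $w'$ for $A_E(w)v$. For the inverse, choose $w'$ first and then $w$.

Let $\CG$ be the set of $E \in \R$ such that $\kappa_E(W) < 1$ for some $W$. It is open, and the next lemma will show that it is not empty.

\begin{lemma}\label{l.seed}
Let $a, b \in \CA$. Suppose that $R = A_E(a)$ has trace $2\cos \pi\theta$ with $\theta$ irrational, and that the positive powers of $A_E(b) R^{-1}$ are unbounded. Then $E \in \CG$.
\end{lemma}

\begin{proof}
The matrix $R$ is conjugate to the rotation by $\pi\theta$. Hence $M = \sup_{k \in \Z} \|R^k\|$ is finite and $R^{-1}$ is a limit of positive powers of $R$. Each $(A_E(b)R^{-1})^j$, $j \ge 1$, is therefore a limit of transfer matrices of words. So there is a word $y$ such that $B = A_E(y)$ has norm greater than $M$. It follows that the two open cones
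$$
C_\pm = \{ x \in \R^2 : \|B^{\pm 1} x\| < \|x\|/M \}
$$
are non-empty.

Let $v$ be a unit vector. As $\theta$ is irrational, there are $k, k' \ge 1$ with $R^k v \in C_+$ and $R^{-k'} v \in C_-$. Then
$$
\|A_E(a^k y) v\| = \|B R^k v\| < 1, \qquad \|A_E(y a^{k'})^{-1} v\| = \|B^{-1} R^{-k'} v\| < 1.
$$
The same two words work for all unit vectors near $v$. By compactness of the unit circle, some finite set $W$ of such words has $\kappa_E(W) < 1$.
\end{proof}

For distinct letters $a, b$ we have
$$
\mathrm{Tr} \, A_E(a) = E - a, \qquad A_E(b) A_E(a)^{-1} = \begin{pmatrix} 1 & a-b \\ 0 & 1 \end{pmatrix}.
$$
Thus $a + 2\cos\pi\theta \in \CG$ for every irrational $\theta$. Fix a non-empty compact set $K \subset \CG$, for instance a non-degenerate interval. We will arrange that $K \subset \Sigma$.

Finitely many of the open sets $\{E : \kappa_E(W) < 1\}$ cover $K$. Let $W_1$ be the union of the corresponding sets $W$ and of $\CA$, so that $\max_{E \in K} \kappa_E(W_1) < 1$. Given $W_n$ with $\max_{E \in K} \kappa_E(W_n) < 1$, let $p_n$ be the concatenation of all words of $W_n^2$ in some order, and set
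$$
W_{n+1} = \{p_n\} \, W_n^{m_n}.
$$
By \eqref{e.submult}, we can take $m_n \ge 2$ so large that
\begin{equation}\label{e.decay}
\kappa_E(W_{n+1}) \le \|A_E(p_n)\| \, \kappa_E(W_n)^{m_n} \le 2^{-n} \quad \text{for all } E \in K.
\end{equation}
Let $\Omega$ consist of the sequences all of whose finite subwords occur in some $p_k$. This set is closed and shift invariant. Each $p_k$ is a proper prefix of $p_{k+1}$, so $\Omega$ is non-empty by compactness.

\begin{lemma}\label{l.minimal}
Every word of $W_n^2$ occurs with bounded gaps in every $\omega \in \Omega$, and $\Omega$ is minimal and aperiodic.
\end{lemma}

\begin{proof}
For $k > n$, the word $p_k$ is a concatenation of words of $W_{n+1}$, each of which begins with $p_n$. So a subword of $\omega$ that is twice as long as the longest word of $W_{n+1}$ contains $p_n$. This proves the first claim. It also shows that $\omega$ contains every word that occurs in $\Omega$, so its orbit is dense.

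If $W_n$ has $N$ distinct words of equal length, then $W_{n+1}$ has $N^{m_n} \ge N^2$ such words. Since $W_1$ contains two letters, the number of subwords of $\omega$ of a given length is unbounded. A sequence of period $q$ has at most $q$ subwords of each length, so $\omega$ is not periodic.
\end{proof}

To finish, fix $E \in K$, $\omega \in \Omega$, and a unit vector $v$. For each $n$ there are $w, w' \in W_n$ with
\begin{equation}\label{e.pair}
\|A_E(w)^{-1} v\| \le \kappa_E(W_n), \qquad \|A_E(w') v\| \le \kappa_E(W_n).
\end{equation}
By Lemma~\ref{l.minimal}, $w = \omega_l \cdots \omega_{m-1}$ and $w' = \omega_m \cdots \omega_{r-1}$ for some $l < m < r$. The solution with $U(m) = v$ has $U(l) = A_E(w)^{-1}v$ and $U(r) = A_E(w')v$. Proposition~\ref{p.weyl} gives
$$
\dist(E,\Sigma) \le 2 \kappa_E(W_n),
$$
and the right-hand side tends to zero by \eqref{e.decay}. Hence $K \subset \Sigma$.
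\end{proof}

The proof gives more than was stated. One always has $\Sigma \subset \CA + [-2,2]$, and we saw that $\CG$ contains all but countably many points of this set. As $K \subset \CG$ was an arbitrary compact set, $\Leb(\Sigma)$ can be made as close as we like to the trivial upper bound $\Leb(\CA + [-2,2])$.

\subsection{The OPUC Case}

For $c \in \D$, write
$$
\rho_c = (1 - |c|^2)^{1/2}, \qquad \Theta(c) = \begin{pmatrix} \bar c & \rho_c \\ \rho_c & -c \end{pmatrix}.
$$
Given $\alpha \in \D^{\Z_+}$, define unitary operators on $\ell^2(\Z_+)$ by
$$
\CL = \Theta(\alpha_0) \oplus \Theta(\alpha_2) \oplus \cdots, \qquad \CM = 1 \oplus \Theta(\alpha_1) \oplus \Theta(\alpha_3) \oplus \cdots,
$$
so that $\Theta(\alpha_j)$ acts on the sites $j, j+1$. We use the CMV representation \cite[Section~4.2]{S1}: the product $\CL\CM$ is unitarily equivalent to multiplication by $z$ in $L^2(\mu_\alpha)$. In particular, its essential spectrum is the essential support of $\mu_\alpha$.

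\begin{theorem}\label{t.2}
Let $\CA \subset \D$ be finite with at least two elements. Then there is an aperiodic minimal subshift $\Omega \subset \CA^{\Z_+}$ for which $\Sigma$ contains a non-degenerate arc. In particular, $\Leb(\Sigma) > 0$.
\end{theorem}

\begin{proof}
Identify $\R^2$ with $\C$. The real-linear map $\eta \mapsto p\eta + q\bar\eta$ has determinant $|p|^2 - |q|^2$ and trace $2 \, \mathrm{Re} \, p$. When the determinant is one, its inverse is $\eta \mapsto \bar p \eta - q \bar\eta$. For $E \in \R$, put $\zeta = e^{iE}$ and define $A_E(c) \in \SL$ by
$$
A_E(c) \eta = \rho_c^{-1} (\zeta \eta - \bar c \bar\eta).
$$
This is a real form of the Szeg\H{o} recursion. Take distinct $a, b \in \CA$. Then
$$
\mathrm{Tr} \, A_E(a) = \frac{2\cos E}{\rho_a}
$$
and
$$
\mathrm{Tr} \left( A_E(b) A_E(a)^{-1} \right) = \frac{2 - 2 \, \mathrm{Re} (a \bar b)}{\rho_a \rho_b} = \frac{\rho_a^2 + \rho_b^2 + |a-b|^2}{\rho_a \rho_b} > 2.
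$$
So the hypotheses of Lemma~\ref{l.seed} hold when $\cos E = \rho_a \cos \pi\theta$ with $\theta$ irrational. That lemma and the construction following it use only that the matrices $A_E(c) \in \SL$ are continuous in $E$, and Lemma~\ref{l.minimal} applies verbatim to one-sided sequences. We obtain a non-degenerate interval $K$, sets $W_n$ obeying \eqref{e.decay}, and an aperiodic minimal subshift $\Omega \subset \CA^{\Z_+}$. It remains to show that $\zeta^2 \in \Sigma$ for $E \in K$.

Fix $\alpha \in \Omega$ and choose $w, w' \in W_n$ as in \eqref{e.pair}. By Lemma~\ref{l.minimal}, we have $w = \alpha_l \cdots \alpha_{m-1}$ and $w' = \alpha_m \cdots \alpha_{r-1}$ for some $n \le l < m < r$. Define $\eta_l, \ldots, \eta_r$ by $\eta_m = v$ and $\eta_{j+1} = A_E(\alpha_j)\eta_j$, so that $|\eta_l|, |\eta_r| \le \kappa_E(W_n)$. Substituting the recursion gives
\begin{equation}\label{e.theta}
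\Theta(\alpha_j) \begin{pmatrix} \bar\eta_j \\ \eta_{j+1} \end{pmatrix}
= \begin{pmatrix} \zeta \eta_j \\ \rho_{\alpha_j}^{-1} (\bar\eta_j - \alpha_j \zeta \eta_j) \end{pmatrix}
= \zeta \begin{pmatrix} \eta_j \\ \bar\eta_{j+1} \end{pmatrix}, \qquad l \le j < r.
\end{equation}
For $l \le j \le r$, let $\psi(j) = \eta_j$ if $j$ is even and $\psi(j) = \bar\eta_j$ if $j$ is odd. Let $\psi$ vanish elsewhere. By \eqref{e.theta}, the vectors $\CM\psi - \zeta\bar\psi$ and $\CL\bar\psi - \zeta\psi$ vanish on all blocks of $\CM$ and $\CL$, respectively, except possibly $\{l-1,l\}$ and $\{r,r+1\}$. Each of these two blocks belongs to just one of the operators, and they contribute at most $2|\eta_l|$ and $2|\eta_r|$ in norm. Therefore
$$
\|(\CL\CM - \zeta^2)\psi\| = \|\CL(\CM\psi - \zeta\bar\psi) + \zeta(\CL\bar\psi - \zeta\psi)\| \le 4\kappa_E(W_n).
$$
Since $\|\psi\| \ge 1$ and $\psi$ is supported in $[n,\infty)$, letting $n \to \infty$ shows, by Weyl's criterion, that $\zeta^2$ lies in the essential spectrum of $\CL\CM$.
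\end{proof}

\section{Singularity of the Density of States Measure}\label{sec.4}

Let $\CA \subset \R$ be finite and let $\mu$ be an ergodic probability measure on a subshift $\Omega \subset \CA^\Z$. Denote by $\nu_\omega$ the spectral measure of $H_\omega$ and $\delta_0$. The density of states measure is $dk = \int \nu_\omega \, d\mu(\omega)$. For each $E$, the Lyapunov exponent $L(E)$ is the $\mu$-almost sure limit of $\frac1n \log \|A_E(\omega_0 \cdots \omega_{n-1})\|$. As in \cite{ADZ}, we rely on two classical results. The first is due to Kotani \cite{K}; for the second, see \cite[Chapter~2]{DF}.

\begin{prop}\label{p.kotani}
If $\mu$-almost every $\omega$ is non-periodic, then the Borel set $Z = \{E : L(E) = 0\}$ has zero Lebesgue measure.
\end{prop}

\begin{prop}\label{p.geneig}
For each $\omega$ and $\nu_\omega$-almost every $E$, there are $\gamma < \infty$ and a real solution of $H_\omega u = Eu$ with $\|U(0)\| = 1$ and $\|U(j)\| \le \gamma(1+|j|)$ for all $j \in \Z$.
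\end{prop}

The following notions were introduced in \cite{ADZ}. We write $[w]$ for the set of elements of $\Omega$ in which the word $w$ occurs starting at site $0$.

\begin{defi}\label{d.1}
The system $(\Omega,T,\mu)$ is almost surely polynomially transitive if each $\varepsilon > 0$ admits constants $\delta, C > 0$, integers $n_k \to \infty$, and sets $\Omega_k$ with $\mu(\Omega_k) > 1 - \varepsilon$ such that
$$
\mu \Big( \bigcup_{0 \le m \le C n_k^C} [\omega_m \cdots \omega_{m+n_k-1}] \Big) > \delta \quad \text{for all } k \text{ and all } \omega \in \Omega_k.
$$
It is almost surely of polynomial complexity if each $\varepsilon > 0$ admits $C' > 0$ and sets $P_n$, $n \ge 1$, of at most $C' n^{C'}$ words such that $\mu\{\omega : \omega_{-n} \cdots \omega_n \in P_n\} > 1 - \varepsilon$.
\end{defi}

We again want to apply Proposition~\ref{p.weyl}. The next lemma, which is the usual reduction of order, shows that along a word with a very large transfer matrix, a solution that is never large must be very small somewhere.

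\begin{lemma}\label{l.small}
Let $A_0, \ldots, A_{n-1} \in \SL$ have norms at most $M$. Suppose that $U_0, \ldots, U_n \in \R^2$ satisfy $U_{j+1} = A_j U_j$ and $0 < s \le \|U_j\| \le S$. Then
$$
\|A_{n-1} \cdots A_0\| \le 3nM (S/s)^2.
$$
\end{lemma}

\begin{proof}
Choose $V_j \perp U_j$ with $\det(U_j,V_j) = 1$, so that $\|V_j\| = \|U_j\|^{-1}$. Since $\det A_j = 1$, we have $A_j V_j = V_{j+1} + d_j U_{j+1}$, and $|d_j| \le M/s^2$ by orthogonality. The product thus sends $U_0$ to $U_n$ and $V_0$ to $V_n + (\sum_j d_j) U_n$. The images of the orthonormal vectors $U_0/\|U_0\|$ and $\|U_0\| V_0$ have norms at most $S/s$ and $S/s + nM(S/s)^2$. Add these bounds and use $M \ge 1$.
\end{proof}

We can now prove \cite[Theorem~3]{ADZ}.

\begin{theorem}\label{t.3}
If $\mu$-almost every $\omega$ is non-periodic and $(\Omega,T,\mu)$ has both properties of Definition~\ref{d.1}, then $dk$ is singular with respect to Lebesgue measure.
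\end{theorem}

\begin{proof}
Fix $\varepsilon > 0$ and take the objects of Definition~\ref{d.1}, with $n_k$ strictly increasing. Put $N_k = \lceil C n_k^C \rceil + n_k$ and
$$
X_k = \{ \omega \in \Omega_k : T^{-N_k}\omega \in \Omega_k, \; \omega_{-N_k} \cdots \omega_{N_k} \in P_{N_k} \}.
$$
Then $X = \limsup X_k$ has $\mu(X) \ge 1 - 3\varepsilon$. Consider all eigenvalues of all restrictions of the operators $H_\omega$, $\omega \in X_k$, to subintervals of $[-N_k,N_k]$. There are at most $C' N_k^{C'} (2N_k+1)^3$ of them, which is polynomially bounded in $n_k$. Let $Y_k$ be their $e^{-\sqrt{n_k}}$-neighborhood. Then $\sum_k \Leb(Y_k) < \infty$, so $Y = \limsup Y_k$ is a Lebesgue null set.

Let $\omega \in X$, and let $E \notin Z$ have a solution as in Proposition~\ref{p.geneig}. We claim that $E \in Y$. Set $c = L(E)/2 > 0$ and $M = \max_{a \in \CA} \|A_E(a)\|$. Call a word $w$ of length $n_k$ expanding if $\|A_E(w)\| \ge e^{cn_k}$. For large $k$, the cylinders of the expanding words have total measure greater than $1 - \delta$. If also $\omega \in X_k$, then transitivity, applied to $T^{-N_k}\omega$ and to $\omega$, shows that each of $\omega_{-N_k} \cdots \omega_{-1}$ and $\omega_0 \cdots \omega_{N_k-1}$ contains an expanding word. Applying Lemma~\ref{l.small} along these two words, we find $l \in [-N_k,0]$ and $r \in [0,N_k]$ with
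$$
\|U(l)\| + \|U(r)\| \le 2\gamma (1+N_k) (3 n_k M)^{1/2} e^{-cn_k/2} < e^{-\sqrt{n_k}},
$$
provided $k$ is large. Since $\|U(0)\| = 1$, we have $l < 0 < r$, and Proposition~\ref{p.weyl} gives $E \in Y_k$. This happens for infinitely many $k$, which proves the claim.

Hence $\nu_\omega(Y \cup Z) = 1$ for all $\omega \in X$, and so $dk(Y \cup Z) \ge 1 - 3\varepsilon$. By Proposition~\ref{p.kotani}, $Y \cup Z$ is Lebesgue null. The absolutely continuous part of the probability measure $dk$ therefore has mass at most $3\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\end{document}
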